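\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{A Universal Frequency Relation for Sliding on a Cone\\ and for all Power-Law Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
L\'opez-Ruiz and Pacheco estimated within $13\%$ the ratio of the radial and angular frequencies of a particle sliding on a cone. This ratio is fixed by the apsidal angle of a power-law potential, which has since been proved to be monotonic. We show that, for every attractive power-law or logarithmic potential with stable circular orbits, the apsidal angle is an explicit average, with positive weight, of linear fractional functions of a power of the angular momentum. This power cannot be lowered. The formula determines the signs of the derivatives of all orders, and it gives rational bounds which converge uniformly from circular to radial orbits. For the cone we also obtain an elementary relation, proved to be valid within $0.003\%$ at all energies.

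\section{Introduction}

A bead in a funnel and a star in a spherical galaxy draw the same kind of figure, a rosette. Both combine a rotation with a radial oscillation. The ratio of the two frequencies decides how fast the rosette precesses and whether it closes.

L\'opez-Ruiz and Pacheco \cite{lp} studied this ratio for frictionless sliding under gravity inside a cone of semi-vertical angle $\phi_0$. In their non-dimensional variables, the distance $r$ to the vertex and the azimuth $\theta$ obey
\[
\frac{\dot r^2}{2}+\frac{1}{2r^2}+r=E,\qquad r^2\dot\theta\sin\phi_0=1,\qquad E\ge\frac32 .
\]
With $\theta\sin\phi_0$ as polar angle, this is a plane motion in the potential $V=r$. If $\Theta$ is its apsidal angle, that is, the polar angle covered between a minimum of $r$ and the next maximum, then
\begin{equation}
\frac{\omega_r}{\omega_\theta}=k\sin\phi_0,\qquad k=\frac{\pi}{\Theta}. \label{ratio}
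\end{equation}
They found the limits $k=\sqrt3$ and $k=2$ for small and large oscillations. From a numerical curve they inferred that $\sqrt3<k<2$, so that $k\simeq2$ within $13\%$.

More is known today, and for the whole family
\begin{equation}
V(r)=r^\alpha/\alpha\quad(\alpha>-2,\ \alpha\ne0),\qquad V(r)=\ln r\quad(\alpha=0). \label{pot}
\end{equation}
The works of Andrews \cite{andrews}, Castelli \cite{castelli} and Rojas \cite{rojas} together show that $\Theta$ is strictly monotonic in the eccentricity, except in the Kepler and harmonic cases. This proves the inequality of \cite{lp} and classifies the closed orbits; see Notik \cite{notik} for $\alpha=1$. Lynden-Bell and Jin \cite{lbj} gave elementary approximations whose errors, assessed numerically, range from $2\%$ to a fraction of one percent.

There are also exact expressions. For $\alpha=1$ and a few other exponents, $\Theta$ is a classical elliptic integral. Touma and Tremaine \cite{tt} expanded it for general $\alpha$ by a Mellin transform. Tao wrote the Laplace transform of a more general half-period as a ratio of gamma functions, in order to count the solutions of the planar $L_p$ dual Minkowski problem. We know that work through the account of Irwin \cite{irwin}, who gives the corresponding Meijer $G$-function.

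In this work we prove that, for all the potentials (\ref{pot}),
\begin{equation}
\Theta=\Theta_r+\Delta\left\langle\frac{\sigma}{\sigma+X}\right\rangle . \label{intro}
\end{equation}
Here $\sigma\in(0,1]$ is a power of the normalized angular momentum, $\Theta_r$ and $\Delta$ are constants, $X>0$ is an elementary function of two auxiliary angles, and the brackets are an average over those angles with a positive weight. Monotonicity is the first of infinitely many inequalities contained in (\ref{intro}). To our knowledge this representation, and its consequences for all derivatives and for rational approximation, are new.

In Section 2 we derive (\ref{intro}) for $\alpha>0$. In Section 3 we state it for all exponents, deduce its consequences and return to the cone. Section 4 contains the conclusions. Two calculations are left to the Appendices.

\section{Radial Oscillations of Arbitrary Amplitude}

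\subsection{Equations of the system}

Take a bounded orbit of a unit mass in the potential (\ref{pot}), with angular momentum $L>0$. Let $r_c$ and $L_c$ be the radius and angular momentum of the circular orbit of the same energy, and put $\ell=L/L_c\in(0,1]$. Measuring $r$ in units of $r_c$, the two conservation laws give, for $\ell<1$,
\begin{equation}
\Theta=\int_{f(r)>\ell^2}\frac{\ell}{\sqrt{f(r)-\ell^2}}\,\frac{dr}{r},\qquad
f(r)=r^2\left[1+\frac{2(1-r^\alpha)}{\alpha}\right], \label{theta}
\end{equation}
with $f=r^2(1-2\ln r)$ when $\alpha=0$. The function $f$ rises from $0$ to $f(1)=1$ and then decreases to negative values. Both turning points are simple, so $\Theta$ is continuous in $(\ell,\alpha)$. At $\ell=1$ it is defined by the small oscillation limit
\[
\Theta_c=\pi/\sqrt{2+\alpha}.
\]

For $-2<\alpha<0$, the substitution $\bar r=r^{(2+\alpha)/2}$ turns $f$ into the same function with a positive exponent $\bar\alpha$. This gives the known duality \cite{grant}
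\begin{equation}
\Theta(\ell;\alpha)=\frac{2}{2+\alpha}\,\Theta(\ell;\bar\alpha),\qquad \bar\alpha=-\frac{2\alpha}{2+\alpha}. \label{dual}
\end{equation}
For $\alpha=2$ we have $\Theta=\pi/2$. In the rest of this Section we suppose $\alpha>0$, $\alpha\ne2$, and we use the variable $\sigma=\ell^\kappa$ and the parameters
\begin{equation}
\begin{array}{llll}
0<\alpha<2:\quad&\kappa=1,&q=1/\alpha-1/2,\quad&\delta=0,\\[2pt]
\alpha>2:&\kappa=\alpha/2,\quad&q=\alpha/4-1/2,&\delta=1/2 .
\end{array}\label{param}
\end{equation}
In both cases $q>0$. Upper signs will refer to the first case and lower signs to the second. We also put
\[
\Delta=\frac\pi2\,\frac{2-\alpha}{2+\alpha}=\pm\frac\pi2\,\frac{q}{q+1},\qquad S(x)=\frac{\sin x}{x}.
\]

\subsection{The transformed angle}

We start from the Mellin transform of $\Theta$. It is known \cite{tt,irwin}, and we recompute it to fix the normalization. With $a=2/\alpha$ and $v=ar^\alpha/(1+a)$,
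\[
f=Av^a(1-v),\qquad A=\frac{(1+a)^{1+a}}{a^a},\qquad \frac{dr}{r}=\frac a2\,\frac{dv}{v}.
\]
Multiply (\ref{theta}) by $\ell^{s-1}$, with ${\rm Re}\,s>0$, and integrate first over $0<\ell<\sqrt f$ and then over $0<v<1$. Both are absolutely convergent beta integrals, and
\begin{equation}
s\int_0^1\ell^{s-1}\Theta\,d\ell=\frac{\sqrt\pi}{2}A^{s/2}\,
\frac{\Gamma(\frac12+\frac s2)\,\Gamma(1+\frac{as}{2})}{\Gamma(1+\frac{(1+a)s}{2})}. \label{mell}
\end{equation}
Setting $s=\kappa z$, the two cases of (\ref{param}) take the common form
\begin{equation}
M(z)\equiv z\int_0^1\sigma^{z-1}\Theta\,d\sigma
=\frac{\sqrt\pi}{2}\,C^z\,\frac{\Gamma(\frac12+\delta+\frac z2)\,\Gamma(1-\delta+(q+\frac12)z)}{\Gamma(1+(q+1)z)}, \label{M}
\end{equation}
where $C=\sqrt2\,(q+1)^{q+1}/(q+\frac12)^{q+1/2}$. The last expression defines $M$ as a meromorphic function, with $M(0)=\pi/2$. By Stirling's formula, $M(z)\to\Theta_c$ uniformly as $|z|\to\infty$ in $|\arg z|\le3\pi/4$.

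The reflection formulas
\[
\Gamma(1+x)\Gamma(1-x)=\frac1{S(\pi x)},\qquad \Gamma(\tfrac12+x)\Gamma(\tfrac12-x)=\frac{\pi}{\cos\pi x}
\]
give
\begin{equation}
\frac{\Theta_c^2}{M(z)M(-z)}=1\pm\frac{\sin\pi qz}{\sin\pi(q+1)z}. \label{WH}
\end{equation}
This is a Wiener--Hopf factorization. The same structure occurs in the large momentum limit of the Bethe equations of anharmonic oscillators \cite{blz}, whose linearization Conti and Masoero \cite{cm} solved by WKB integrals. We rewrite it as
\begin{equation}
\frac{\Theta_c^2}{M(-z)}=M(z)+\Delta\,\frac{\pi z}{\sin\pi z}\,H(z),\qquad
H(z)=\frac2\pi M(z)\,\frac{S(\pi qz)\,S(\pi z)}{S(\pi(q+1)z)} . \label{split}
\end{equation}

\subsection{A positive average}

The essential step is to recognize $H$ as the moment function of a positive measure. For $u>0$ define
\begin{equation}
B_{u,\delta}(z)=N_u^{-z}\,\frac{\Gamma(1-\delta+(u+q)z)}{\Gamma(1-\delta+uz)\,\Gamma(1+qz)},\qquad
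N_u=\frac{(u+q)^{u+q}}{u^uq^q}. \label{B}
\end{equation}
Express the three factors $S$ in $H$ by gamma functions. The factor $\Gamma(1+(q+1)z)$ cancels. So does $\Gamma(\frac12+\delta+\frac z2)$, because for both values of $\delta$ the duplication formula reads
\[
\Gamma(1+z)=2^z\pi^{-1/2}\,\Gamma(\tfrac12+\delta+\tfrac z2)\,\Gamma(1-\delta+\tfrac z2).
\]
There remains
\[
H(z)=\left(\frac C2\right)^{z}
\frac{\Gamma(1-\delta+(q+\frac12)z)}{\Gamma(1-\delta+\frac z2)\,\Gamma(1+qz)}\;
\frac{\Gamma(1-(q+1)z)}{\Gamma(1-z)\,\Gamma(1-qz)} .
\]
As $C/2=N_1/N_{1/2}$, this says that
\begin{equation}
H(z)=B_{1/2,\delta}(z)\,B_{1,0}(-z). \label{prod}
\end{equation}

Each factor is a generalized binomial coefficient. For $0<\xi<\pi$ put
\begin{equation}
K_u(\xi)=\frac{S(\xi)^{u+q}}{S(\chi)^u\,S(\psi)^q},\qquad
\chi=\frac{u\xi}{u+q},\quad \psi=\frac{q\xi}{u+q}, \label{K}
\end{equation}
\begin{equation}
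w_{u,0}(\xi)=1,\qquad
w_{u,1/2}(\xi)=\frac{\sin\chi+\frac{u}{u+q}\sin\xi}{2\cos(\psi/2)\sqrt{\sin\xi\,\sin\chi}} . \label{w}
\end{equation}
All these functions are positive. In Appendix A we show that
\begin{equation}
B_{u,\delta}(z)=\frac1\pi\int_0^\pi K_u(\xi)^z\,w_{u,\delta}(\xi)\,d\xi,\qquad {\rm Re}\,z>-\frac{1-\delta}{u+q}. \label{kanter}
\end{equation}
We therefore define
\begin{equation}
X=\frac{K_{1/2}(\xi_1)}{K_1(\xi_2)},\qquad
\langle F\rangle=\frac1{\pi^2}\int_0^\pi\!\!\int_0^\pi F\;w_{1/2,\delta}(\xi_1)\,d\xi_1\,d\xi_2 . \label{X}
\end{equation}
By (\ref{prod}) and (\ref{kanter}),
\begin{equation}
\langle X^z\rangle=H(z)\qquad\mbox{for }\ 0\le{\rm Re}\,z<\frac1{q+1}. \label{mom}
\end{equation}
In particular $\langle1\rangle=1$, so the brackets are a true average.

\subsection{Inversion}

Let $\Theta_*=\Theta_c^2/M(0)=\pi/2+\Delta$, and define
\[
D(\sigma)=\Delta\left\langle\frac{X}{\sigma+X}\right\rangle+
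\begin{cases}\Theta-\Theta_*,&0<\sigma<1,\\ 0,&\sigma\ge1.\end{cases}
\]
Fix $0<z_0<1/(q+1)$. On the line ${\rm Re}\,z=z_0$ we have
\[
\int_0^\infty\sigma^{z-1}\frac{X}{\sigma+X}\,d\sigma=\frac{\pi X^z}{\sin\pi z}.
\]
Equations (\ref{M}), (\ref{split}) and (\ref{mom}) then give, with absolute convergence,
\[
\int_0^\infty\sigma^{z-1}D(\sigma)\,d\sigma=W(z)\equiv\frac1z\left[\frac{\Theta_c^2}{M(-z)}-\Theta_*\right].
\]
The only possible poles of $1/M(-z)$ are those of $\Gamma(1-(q+1)z)$, which lie to the right of $z_0$. The bracket vanishes at $z=0$. Hence $W$ is analytic in ${\rm Re}\,z\le z_0$, and it is $O(1/|z|)$ there because $M(-z)\to\Theta_c$.

The continuous function $\sigma^{-1}\int_0^\sigma D$ has Mellin transform $W(z)/(1-z)=O(|z|^{-2})$. The inversion formula therefore applies:
\[
\frac1\sigma\int_0^\sigma D(\sigma')\,d\sigma'=\frac1{2\pi i}\int_{z_0-i\infty}^{z_0+i\infty}\frac{W(z)}{1-z}\,\sigma^{-z}\,dz .
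\]
For $\sigma<1$ the factor $\sigma^{-z}$ is bounded to the left of the line. The contour can be closed on that side, where there is no singularity, and the integral is zero. Since $D$ is continuous on $(0,1)$, it vanishes there. This is
\begin{equation}
\Theta=\frac\pi2+\Delta\left\langle\frac{\sigma}{\sigma+X}\right\rangle . \label{pos}
\end{equation}

\section{Universal Relations for the Frequencies}

\subsection{Universal frequency relation}

When $\alpha\downarrow0$ we have $q\to\infty$, $\delta=0$ and
\begin{equation}
K_u(\xi)\longrightarrow\left[S(\xi)\,e^{\xi\cot\xi-1}\right]^u . \label{log}
\end{equation}
The quantity averaged in (\ref{pos}) lies between $0$ and $1$. By dominated convergence, (\ref{pos}) holds for $\alpha=0$ with the functions (\ref{log}). Negative exponents follow from (\ref{dual}). We have thus proved the following.

\medskip\noindent
{\bf Main result}: {\it For every $\alpha>-2$ and $0<\ell\le1$,
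\begin{equation}
\Theta=\Theta_r+\Delta\left\langle\frac{\sigma}{\sigma+X}\right\rangle,\qquad
\sigma=\ell^\kappa,\quad\kappa=\max\left(1,\frac\alpha2,\frac{-\alpha}{2+\alpha}\right), \label{main}
\end{equation}
where
\[
\begin{array}{lll}
\Theta_r=\dfrac\pi2,&\Delta=\dfrac\pi2\,\dfrac{2-\alpha}{2+\alpha}\quad&\mbox{if }\alpha\ge0,\\[10pt]
\Theta_r=\dfrac\pi{2+\alpha},\quad&\Delta=\pi\,\dfrac{1+\alpha}{2+\alpha}&\mbox{if }\alpha<0 .
\end{array}
\]
The function $X$ and the average are given by (\ref{param}), (\ref{K}), (\ref{w}) and (\ref{X}). For $\alpha=0$ one uses (\ref{log}), and for $\alpha<0$ one uses the exponent $\bar\alpha$.}

\medskip
The constant $\Theta_r$ is the limit of $\Theta$ for radial orbits. The constant $\Delta$ is positive for $-1<\alpha<2$ and negative for $\alpha<-1$ or $\alpha>2$. It vanishes in the Kepler and harmonic cases, $\alpha=-1$ and $\alpha=2$, where no average is needed. We exclude these two cases from now on. In the terminology of \cite{ssv}, (\ref{main}) says that $(\Theta-\Theta_r)/\Delta$ is a complete Bernstein function of $\sigma$.

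\subsection{Universal sign rule}

Differentiation under the average is allowed, since $X/(\sigma+X)^{n+1}\le\sigma^{-n}$. It gives
\begin{equation}
\frac{(-1)^{n-1}}{\Delta}\,\frac{d^n\Theta}{d\sigma^n}=n!\left\langle\frac{X}{(\sigma+X)^{n+1}}\right\rangle>0,\qquad n=1,2,\dots \label{signs}
\end{equation}
The case $n=1$ is the monotonicity of \cite{andrews,castelli,rojas}. The case $n=2$ shows that $\Theta$ is strictly concave in the angular momentum, at fixed energy, for $-1<\alpha<2$. For the other exponents it is strictly convex in $\sigma$.

For $-1<\alpha<2$ the frequency factor obeys a similar rule. Differentiating $k\Theta=\pi$ gives $\Theta k^{(n)}=-\sum_{j=1}^n\binom nj\Theta^{(j)}k^{(n-j)}$, and by induction
\begin{equation}
(-1)^n\frac{d^nk}{d\ell^n}>0,\qquad n=0,1,2,\dots \label{kcm}
\end{equation}

\noindent
{\bf The exponent $\kappa$ cannot be lowered}: Suppose that, for some $0<\eta<1$ and some finite measure $\mu$ on $(0,\infty)$, possibly signed,
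\[
\Theta=\mbox{const}+\int\frac{\sigma^\eta}{\sigma^\eta+x}\,d\mu(x),\qquad 0<\sigma<1.
\]
Extend $\Theta$ to all $\sigma>0$ by (\ref{main}). The equality persists by analyticity, and so
\[
J(t)\equiv\int_0^\infty\sigma^{it}\,\frac{d\Theta}{d\sigma}\,d\sigma
=\frac{\pi t/\eta}{\sinh(\pi t/\eta)}\int x^{it/\eta}d\mu(x)=O(te^{-\pi t/\eta})
\]
as $t\to+\infty$. On the other hand, for $\alpha>0$, (\ref{main}) and (\ref{mom}) give $J(t)=\Delta H(it)\,\pi t/\sinh\pi t$. Using (\ref{split}), and (\ref{WH}) for $|M(it)|^2$, we find
\[
|J(t)|=\frac{\Theta_c\,\tau}{\sqrt{1\pm\tau}},\qquad \tau=\frac{\sinh\pi qt}{\sinh\pi(q+1)t}\sim e^{-\pi t}.
\]
This is a contradiction. The last formula passes to the limit $\alpha=0$ with $\tau=e^{-\pi t}$, and (\ref{dual}) covers $\alpha<0$.

\subsection{Universal rational bounds}

Put $y=1/\sigma-1$, which vanishes on the circular orbit, and $t=X/(1+X)$. Then $\sigma/(\sigma+X)=(1-t)/(1+ty)$. Absorbing the factor $1-t$ in the weight and normalizing at $y=0$, (\ref{main}) becomes
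\begin{equation}
G(y)\equiv\frac{\Theta-\Theta_r}{\Theta_c-\Theta_r}=\int_0^1\frac{d\nu(t)}{1+ty}. \label{G}
\end{equation}
Here $\nu$ is a probability measure. Its support is infinite, because $X$ is continuous and not constant. Its moments $\mu_j=\int t^jd\nu$ are the coefficients of the small oscillation series $G=\sum\mu_j(-y)^j$.

These moments follow from Stirling's series. With $\lambda=\ln(1+y)$, (\ref{M}) reads $M(z)=z\int_0^\infty e^{-z\lambda}\Theta\,d\lambda$. By Watson's lemma, the coefficient of $z^{-n}$ in the asymptotic series of $M$ is $d^n\Theta/d\lambda^n$ at $\lambda=0$. The first Stirling corrections to $\ln\Gamma(1+x)$ and $\ln\Gamma(\frac12+x)$ are $1/(12x)$ and $-1/(24x)$. Thus (\ref{mell}) gives
\[
\ln\frac{M(z)}{\Theta_c}=-\frac\beta z+O(z^{-3}),\qquad \beta=\frac{(2-\alpha)(1+\alpha)}{12\kappa\,(2+\alpha)} .
\]
Hence $\Theta/\Theta_c=1-\beta\lambda+\beta^2\lambda^2/4+\dots$, and
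\[
\mu_1=\frac{\beta\,\Theta_c}{\Theta_c-\Theta_r},\qquad \frac{\mu_2}{\mu_1}=\frac{2+\beta}{4}.
\]
These expressions are continuous at $\alpha=0$ and invariant under (\ref{dual}), so they hold for all exponents.

\medskip\noindent
{\bf First bounds}: Apply Jensen's inequality to the strictly convex function $1/(1+ty)$ of $t$, first in (\ref{G}) and then in $1-G=y\int t\,d\nu/(1+ty)$. For every non-circular orbit we obtain
\begin{equation}
\frac1{1+\mu_1y}<\frac{\Theta-\Theta_r}{\Theta_c-\Theta_r}<1-\frac{4\mu_1y}{4+(2+\beta)y}. \label{first}
\end{equation}

\noindent
{\bf Bounds of any order}: The classical argument for Pad\'e approximants of Stieltjes functions \cite{baker} is now available. Let $t_j\in(0,1)$ and $\nu_j>0$ be the nodes and weights of the $n$-point Gauss rule of $\nu$, which is exact up to degree $2n-1$. The rational function
\[
G_n(y)=\sum_{j=1}^n\frac{\nu_j}{1+t_jy}
\]
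is the $[n-1/n]$ Pad\'e approximant of $G$, and it depends only on $\mu_1,\dots,\mu_{2n-1}$.

Fix $y>0$ and let $P$ be a real polynomial of degree at most $n$ with $P(-1/y)=1$. Then $(1-P^2)/(1+ty)$ is a polynomial in $t$ of degree at most $2n-1$, and therefore
\[
G-G_n=\int_0^1\frac{P(t)^2}{1+ty}\,d\nu(t)-\sum_{j=1}^n\frac{\nu_jP(t_j)^2}{1+t_jy}.
\]
If $P$ is chosen to vanish at the nodes, we get $G>G_n$. If $P=T_n(1-2t)/T_n(1+2/y)$, with $T_n$ the Chebyshev polynomial, we get $G-G_n\le G/T_n(1+2/y)^2$. Now $T_n(1+2/y)=(\rho^n+\rho^{-n})/2$ with $\rho$ as below, so
\begin{equation}
G_n<\frac{\Theta-\Theta_r}{\Theta_c-\Theta_r}\le G_n\left(\frac{1+\rho^{2n}}{1-\rho^{2n}}\right)^2,\qquad
\rho=\frac{1-\sqrt\sigma}{1+\sqrt\sigma}. \label{pade}
\end{equation}
We also have $0<G-G_n\le4\rho^{2n}G$, and $G\to0$ as $\sigma\to0$. The convergence $G_n\to G$ is therefore uniform on $0<\sigma\le1$. Finitely many terms of the small oscillation series thus give the apsidal angle of all orbits to any prescribed accuracy.

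\subsection{The cone}

For $\alpha=1$ we have $q=1/2$, $\delta=0$, $\Delta=\pi/6$ and
\[
\sigma=\ell=\left(\frac{3}{2E}\right)^{3/2},\qquad K_{1/2}(2\xi)=\cos\xi,\qquad
K_1(3\zeta)=\frac{1}{\cos\zeta}\left(\frac{4\cos^2\zeta-1}{3}\right)^{3/2}.
\]
The factor $k(E)$ of (\ref{ratio}) is then given by
\begin{equation}
\frac1{k(E)}=\frac12+\frac1{\pi^2}\int_0^{\pi/2}\!\!d\xi\int_0^{\pi/3}\!\!d\zeta
\left[1+\cos\xi\cos\zeta\left(\frac{2E}{4\cos^2\zeta-1}\right)^{3/2}\right]^{-1}. \label{cone}
\end{equation}
It satisfies (\ref{kcm}), (\ref{first}) and (\ref{pade}), with $\beta=1/18$ and $\mu_1=(2+\sqrt3)/9$.

The rational bounds converge slowly for almost radial orbits. For the cone a single elementary expression avoids this difficulty. Define
\begin{equation}
\Phi(\ell)=\frac12+\frac{\ell}{18\sqrt3}\left[0.3265+2.38\,\frac{{\rm arccosh}(1/\ell)}{\sqrt{1-\ell^2}}
+\left(\frac{0.59}{1-\ell^2}-0.12\right)\ln\ell\right], \label{Phi}
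\end{equation}
where the decimals are exact and $\Phi(1)$ is the limit. In Appendix B we prove that
\begin{equation}
\left|\frac1k-\Phi(\ell)\right|<\frac{4.3\times10^{-4}}{18\sqrt3}<1.4\times10^{-5}\qquad\mbox{for all }E\ge\frac32. \label{err}
\end{equation}
Since $k<2$, the relation
\begin{equation}
\frac{\omega_r}{\omega_\theta}\simeq\frac{\sin\phi_0}{\Phi(\ell)} \label{final}
\end{equation}
is valid within $0.003\%$ for every trajectory and every cone.

\subsection{Dynamical test and closed orbits}

The parameter $\ell$ can be read from the trajectory. Let $R_1$ and $R_2$ be its least and greatest distances to the axis. They are proportional to the positive roots $r_1,r_2$ of $3r^2-2r^3=\ell^2$. These satisfy $3(r_1+r_2)=2(r_1^2+r_1r_2+r_2^2)$ and $\ell^2=2r_1^2r_2^2/(r_1+r_2)$, so that
\[
\ell=\frac{3\sqrt3}{2}\,\frac{R_1R_2(R_1+R_2)}{(R_1^2+R_1R_2+R_2^2)^{3/2}} .
\]
If the particle makes $N$ turns in half a radial oscillation, then $2N\sin\phi_0=1/k$. The criterion $4N\sin\phi_0\simeq1$, proposed in \cite{lp} to recognize frictionless sliding, becomes
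\[
|2N\sin\phi_0-\Phi(\ell)|<1.4\times10^{-5}.
\]

A non-circular orbit closes after $n_r$ oscillations and $n_\theta$ turns when $1/k=(n_\theta/n_r)\sin\phi_0$. By (\ref{series}) below, the slope of $1/k$ with respect to $\ell$ is at least $1/(18\sqrt3)$. When such an orbit exists, any solution of $\Phi(\ell)=(n_\theta/n_r)\sin\phi_0$ in $(0,1]$ therefore gives its value of $\ell$ within $4.3\times10^{-4}$. As an illustration, Notik \cite{notik} finds numerically that $1/k=4/7$ at $E=1.697378876$. There $\ell=0.830747$, and (\ref{Phi}) gives $0.57143$, which is $4/7$ to the figures shown.

\section{Conclusions}

The frequency relation of the cone is one case of an exact formula, (\ref{main}), valid for all the potentials (\ref{pot}). Its origin is the splitting (\ref{prod}) into two binomial coefficients, each of which is the moment function of a positive measure.

The known monotonicity of the apsidal angle has been extended to a sign rule for the derivatives of every order. The small oscillation series has been shown to bound the apsidal angle on both sides at any amplitude, with an explicit rate of convergence. For the cone, the $13\%$ estimate has been replaced by the elementary relation (\ref{final}), with a proved error below $0.003\%$.

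The argument relies on the homogeneity of the potential. We do not know whether a similar positivity holds for potentials with a core or for other surfaces of revolution.

\appendix
\section{Appendix: Binomial Coefficients as Averages}

Binomial moment sequences were characterized by M{\l}otkowski and Penson \cite{mp}; see also Liu and Pego \cite{liu}. Trigonometric functions of the type (\ref{K}) come from the theory of stable laws \cite{kanter}. Wu and Li \cite{wu} have used \cite{mp} to study higher derivatives of the period for a different class of Hamiltonians. We give a direct proof of the form (\ref{kanter}) needed here.

Cauchy's beta integral \cite[Eq.~5.12.5]{dlmf} can be written, for ${\rm Re}\,(b+c)>-1$, as
\[
\frac{\Gamma(1+b+c)}{\Gamma(1+b)\Gamma(1+c)}=\frac1{2\pi i}\int(1+Z)^{b+c}Z^{-c}\,\frac{dZ}{Z}.
\]
The powers are principal, and the path is the unit circle from $e^{-i\pi}$ to $e^{i\pi}$. Take $b=uz-\delta$ and $c=qz$. The integrand is analytic off $(-\infty,0]$, and small arcs about $Z=-1$ contribute nothing in the limit. We may thus deform the path into
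\[
Z=\varrho\,e^{i\xi},\qquad \varrho=\frac{\sin\psi}{\sin\chi},\qquad -\pi<\xi<\pi,
\]
with $\chi$ and $\psi$ as in (\ref{K}). Since $\chi+\psi=\xi$, this path has the same end points, and on it
\[
1+Z=\frac{\sin\xi}{\sin\chi}\,e^{i\psi}.
\]
As $(u+q)\psi=q\xi$, the phases cancel in the product
\[
(1+Z)^{(u+q)z}Z^{-qz}=[N_uK_u(\xi)]^z .
\]
Also $dZ/(iZ)=(1-i\varrho'/\varrho)\,d\xi$. Adding the contributions of $\xi$ and $-\xi$, we obtain (\ref{kanter}) with
\[
w_{u,\delta}=\left(\frac{\sin\chi}{\sin\xi}\right)^{\delta}\left[\cos\delta\psi-\frac{\varrho'}{\varrho}\sin\delta\psi\right],\qquad
\frac{\varrho'}{\varrho}=\cot\psi-\frac{u}{u+q}\,\frac{\sin\xi}{\sin\psi\sin\chi}.
\]
For $\delta=0$ this equals $1$. For $\delta=1/2$ it reduces to (\ref{w}), because $\cos\frac\psi2-\sin\frac\psi2\cot\psi=1/(2\cos\frac\psi2)$.

\section{Appendix: Error of the Elementary Relation}

For $\alpha=1$ put $b=(z+1)/2$. The duplication and triplication formulas, followed by Gauss's hypergeometric sum, turn (\ref{M}) into
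\[
\frac{M(z)}{\Theta_c}=\frac{\Gamma(b)^2}{\Gamma(b-\frac16)\Gamma(b+\frac16)}
={}_2F_1(-\tfrac16,\tfrac16;b;1)
=1-\frac1{36}\sum_{n\ge0}\frac{(\frac56)_n(\frac76)_n}{(n+1)!\,(b)_{n+1}} .
\]
Integration by parts gives $M(z)=\Theta_c-\int_0^1\ell^z\,\Theta'(\ell)\,d\ell$. With $x=1-\ell^2$ we have $\int_0^1\ell^zx^nd\ell=n!/[2(b)_{n+1}]$. Uniqueness of the Mellin transform then yields
\begin{equation}
\frac{d}{d\ell}\,\frac1k=\frac1{18\sqrt3}\sum_{n\ge0}\frac{p_n}{n+1}\,x^n,\qquad
p_n=\prod_{j=1}^n\left(1-\frac1{36j^2}\right),\quad p_0=1. \label{series}
\end{equation}
By Euler's sine product, $p_n$ decreases to $3/\pi<0.955$. Since $p_{j-1}-p_j\le1/(36j^2)$,
\begin{equation}
p_n<0.955+\frac{0.028}{n},\qquad n\ge1. \label{pn}
\end{equation}

Write
\[
\frac1k=\frac12+\frac{\ell}{18\sqrt3}\sum_{n\ge0}c_nx^n,\qquad
\Phi=\frac12+\frac{\ell}{18\sqrt3}\sum_{n\ge0}\tilde c_nx^n .
\]
Both series converge for $|x|<1$. From $k=\sqrt3$ at $\ell=1$ and from (\ref{series}),
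\begin{equation}
c_0=18-9\sqrt3,\qquad (2n+1)c_n-(2n+2)c_{n+1}=\frac{p_n}{n+1}. \label{rec}
\end{equation}
From ${\rm arccosh}(1/\ell)={\rm artanh}\sqrt x$ and $2\ln\ell=\ln(1-x)$,
\begin{equation}
\tilde c_0=2.4115,\qquad \tilde c_n=\frac{0.06}{n}+\frac{2.38}{2n+1}-\frac{0.295}{n+1}\quad(n\ge1). \label{ct}
\end{equation}
Let $\gamma_n=\binom{2n}{n}4^{-n}$ and $\epsilon_n=(c_n-\tilde c_n)/\gamma_n$. Then
\begin{equation}
18\sqrt3\left(\frac1k-\Phi\right)=\sum_{n\ge0}\epsilon_n\,\ell\gamma_nx^n,\qquad \sum_{n\ge0}\ell\gamma_nx^n=1 . \label{avg}
\end{equation}
The left side is thus a weighted mean of the $\epsilon_n$, and it suffices to show that $\sup|\epsilon_n|<4.3\times10^{-4}$. The first eight values follow by direct arithmetic from (\ref{rec}) and (\ref{ct}):
\[
\begin{array}{c|c|c|r}
n&c_n&\tilde c_n&10^4\epsilon_n\\ \hline
0&2.4115427&2.4115000&0.43\\
1&0.7057714&0.7058333&-1.24\\
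2&0.4078007&0.4076667&3.58\\
3&0.2861967&0.2862500&-1.71\\
4&0.2203443&0.2204444&-3.66\\
5&0.1790934&0.1791970&-4.21\\
6&0.1508391&0.1509341&-4.21\\
7&0.1302790&0.1303631&-4.01
\end{array}
\]
For the remaining ones we use $(2n+2)\gamma_{n+1}=(2n+1)\gamma_n$. With (\ref{pn}), (\ref{rec}) and (\ref{ct}), this gives for $n\ge1$
\begin{eqnarray*}
(n+1)(2n+1)\gamma_n(\epsilon_n-\epsilon_{n+1})&=&p_n-0.955-\frac{0.06}{n}+\frac{1.19}{2n+3}-\frac{0.59}{n+2}\\
&<&-\frac{0.054n^2-0.386n+0.192}{n(n+2)(2n+3)} .
\end{eqnarray*}
The last expression is negative for $n\ge7$. So $\epsilon_n$ increases from $n=7$ on and has a limit, possibly $+\infty$. As $\ell\to0$ each individual weight in (\ref{avg}) tends to zero, and the mean tends to that same limit. But $1/k$ and $\Phi$ both tend to $1/2$, so the limit is zero. Hence $\epsilon_7\le\epsilon_n<0$ for all $n\ge7$, which proves (\ref{err}).

\end{document}
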